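# Exact mismatch thresholds for the dissociation of vertical diatomic artificial molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the weak coupling limit of a parabolic vertical double quantum dot at zero field, any mismatch between $u/2$ and $2u$ raises the first addition energy above the second. Here $u$ is the exact two-electron charge transfer energy. The result holds for the fully correlated ground state at every confinement strength, interdot distance and dot thickness, and both ends of the window are optimal. Without mismatch, the ratio of the two addition energies is at most $1/(18^{1/3}-2)\simeq1.611$, which is also optimal. To first order in the interaction we obtain all dissociation channels up to twelve electrons in closed form.

---

Two semiconductor quantum dots (QD's) stacked on a common axis form a quantum molecule (QM) whose bond length is set by the barrier between them. Early calculations explored how its levels fill [1]. Pi *et al.* [2] then measured the addition energies $\Delta_2(N)=U(N+1)-2U(N)+U(N-1)$, where $U(N)$ is the $N$-electron ground state energy. At weak coupling they found peaks at $N=1$ and 3, instead of those at $N=2$ and 4 expected for identical QD's. They reproduced this reversal with local-spin density-functional theory (LSDFT), using a 5 meV confinement and a level mismatch of 1 or 2 meV. LSDFT and configuration interaction studies have since covered magnetic fields and coupled rings [3,4]. These are numerical results at selected parameters. Capacitance and Hubbard models [5,6] give formulas, but freeze the lateral wavefunctions. To our knowledge, it has not been established for the exact ground state how much mismatch guarantees the reversal, or how large a peak can arise without any.

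In this work we answer both questions for the $N=1$ peak, at arbitrary interaction strength. We do so by enclosing the many-body energy between sums of two-body energies. The lower bound is the Hall–Post inequality [7], in the form used for traps in Ref. [8], which we supplement with a sharp scaling inequality. The upper bound is the main new step. Bounds by a sum of pair energies are known for self-bound identical bosons [9], and the product trial state we use has been tested numerically in a one-dimensional trap [10]. We prove the bound for trapped particles with unequal Coulomb repulsions, by showing that the logarithm of the pair correlation factor is subharmonic.

We model the QM by keeping the lowest subband of each well. Energies are in units of the lateral confinement energy $\hbar\omega$, and lengths in units of $l=\sqrt{\hbar/m\omega}$. The Hamiltonian is

$$H=\sum_i\Big(-\tfrac12\nabla_i^2+\tfrac12r_i^2-t\,\tau_i^x-\delta\,\tau_i^z\Big)+\sum_{i<j}V_{ij}(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

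The $\mathbf r_i$ are planar coordinates, and $\tau^z=\pm1$ labels the deeper dot $A$ and the shallower dot $B$. The mismatch is $2\delta\ge0$, and $\Delta_{\rm SAS}=2t$ is the bonding–antibonding splitting of the homonuclear QM. The weak coupling limit is $t=0$. The interaction $V_{ij}$ is $V_s$ for electrons in the same QD and $V_o$ for electrons in opposite QD's, with

$$V_{s,o}(r)=\lambda\iint\frac{\rho_A(z)\,\rho_{A,B}(z')\,dz\,dz'}{\sqrt{r^2+(z-z')^2}}.\tag{2}$$

Here $\lambda$ is $l$ divided by the effective Bohr radius. The normalized vertical densities $\rho_A\ne\rho_B$ are mirror images of each other and are otherwise arbitrary.

Both potentials are positive, strictly decreasing and at most $\lambda/r$. They also satisfy

$$-rV'\le V,\qquad -r^3V'\ \text{ is increasing},\tag{3}$$

because $(r^2+z^2)^{-1/2}$ does so for each $z$. This kernel and its planar Fourier transform $2\pi e^{-q|z|}/q$ are positive definite in $z$. Since $V_s-V_o$ is half the self-energy of $\rho_A-\rho_B$, it is positive in both real and Fourier space.

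We first study a single pair. Let $1+\varepsilon(\gamma)$ be the lowest eigenvalue of the relative Hamiltonian $-\nabla^2+r^2/4+\gamma V$. The function $\varepsilon(\gamma)$ is concave, being a minimum of linear functions. We write

$$\varepsilon=\varepsilon(1),\qquad \tilde\varepsilon=\tfrac23\,\varepsilon(\tfrac32)\le\varepsilon,\qquad u=\varepsilon_s-\varepsilon_o>0 .$$

Thus $u$ is the exact cost of moving two electrons from opposite QD's into the same one. The ground state for $\gamma=1$ is $\psi=e^{-r^2/4}f(r)$, where $f$ is positive, finite at the origin, and grows like $r^{\varepsilon}$. Put $g=\ln f$.

*The function $g$ is increasing and subharmonic, that is, $g'>0$ and $\nabla^2g\ge0$.*

To prove this, write the Schrödinger equation as

$$\big(re^{-r^2/2}f'\big)'=re^{-r^2/2}(V-\varepsilon)f .$$

The bracket vanishes at $0$ and at $\infty$, and $V-\varepsilon$ is strictly decreasing. The bracket therefore rises and then falls, so it is positive. Since $V\le\lambda/r$, it is $O(r)$ near the origin. Hence $p=rg'$ is positive and $p(0)=0$.

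Now let $\eta=\nabla^2g=p'/r$. The same equation reads $\eta=p-p^2/r^2+V-\varepsilon$. Differentiating, and using $(\ln\psi^2)'=2p/r-r$, gives

$$(\psi^2\eta)'=\psi^2G/r^3,\qquad G=2p^2+r^3V'.\tag{4}$$

Suppose that $\eta<0$ on a maximal interval $(r_0,r_1)$. Then $r_0>0$, because $p$ cannot decrease from zero, and so $\eta(r_0)=0$. Equation (4) requires $G(r_0)\le0$. On the interval both $p$ and $r^3V'$ decrease, so $G<0$ and $\psi^2\eta$ keeps decreasing. It cannot return to zero, so $r_1=\infty$. As $\psi$ is bounded, $\eta$ eventually stays below a negative constant. Then $p'=r\eta$ drives $p$ negative, which is a contradiction. Finally, $p(0)=0$ excludes a point source at the origin. This completes the proof [11].

A first consequence is the scaling inequality

$$\varepsilon(\gamma)\ge\gamma^{2/3}\varepsilon\qquad(\gamma\ge1).\tag{5}$$

Indeed, integration by parts gives the kinetic energy as $T=-\frac12\langle\nabla^2\ln\psi\rangle=\frac12(1-\langle\eta\rangle)\le\frac12$. The virial theorem and Eq. (3) then yield

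$$1+\varepsilon=2T+\langle V\rangle-\tfrac12\langle rV'\rangle\le1+\tfrac32\langle V\rangle .$$

The same argument applies to $\gamma V$. By the Hellmann–Feynman theorem $\gamma\varepsilon'(\gamma)\ge\frac23\varepsilon(\gamma)$, and Eq. (5) follows by integration.

We now turn to $N=n_A+n_B\ge2$ electrons. Let $N+W(n_A,n_B)$ be the lowest energy at $t=\delta=0$ with $n_A$ electrons in $A$ and $n_B$ in $B$.

*For every $\lambda$ and every geometry,*

$$\frac2N\sum_{i<j}\varepsilon_{ij}(N/2)\ \le\ W(n_A,n_B)\ \le\ \sum_{i<j}\varepsilon_{ij},\tag{6}$$

*where $\varepsilon_{ij}$ is $\varepsilon_s$ or $\varepsilon_o$ according to the pair, and the upper bound requires $n_A,n_B\le2$.*

For the lower bound, note that the oscillator part of $H$ equals a center-of-mass oscillator plus $(2/N)\sum_{i<j}(-\nabla_{ij}^2+r_{ij}^2/4)$, with $\nabla_{ij}=(\nabla_i-\nabla_j)/2$. The center of mass contributes at least 1. Each pair, together with its interaction, contributes at least $(2/N)[1+\varepsilon_{ij}(N/2)]$.

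For the upper bound, give each electron a different one of the labels $A{\uparrow},A{\downarrow},B{\uparrow},B{\downarrow}$. Antisymmetrization then leaves the energy unchanged, so any lateral trial function is allowed. We take

$$\Psi=\exp\Big(-\tfrac12\sum_ir_i^2+S\Big),\qquad S=\sum_{i<j}g_{ij}(r_{ij}).$$

Each $g$ obeys $-\nabla^2g-|\nabla g|^2+\mathbf r\cdot\nabla g+V=\varepsilon$. Direct differentiation therefore gives

$$\frac{H\Psi}{\Psi}=N+\sum_{i<j}\varepsilon_{ij}-\sum_{i<j}\nabla_{ij}g_{ij}\cdot\nabla_{ij}(S-g_{ij}).\tag{7}$$

It suffices to show that each term of the last sum has a nonnegative average. For the pair $(1,2)$, set $\mathbf r_{1,2}=\mathbf X\pm\mathbf r/2$ and define

$$Z(\mathbf r)=\int d^2X\prod_{k\ge3}d^2r_k\ \exp\Big[-2X^2-\sum_{k\ge3}r_k^2+2(S-g_{12})\Big].$$

The average in question is

$$\frac1{2\|\Psi\|^2}\int d^2r\ \psi_{12}^2\,\nabla g_{12}\cdot\nabla Z.\tag{8}$$

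At fixed $\mathbf X$ and $\mathbf r_k$, the exponent in $Z$ depends on $\mathbf r$ only through terms $g(|\mathbf X\pm\mathbf r/2-\mathbf r_k|)$. Each of these is subharmonic in $\mathbf r$. Sums, exponentials and positive superpositions of subharmonic functions are subharmonic, so $Z$ is subharmonic. It is also radial, by rotational invariance, and hence $Z'\ge0$. Since $g_{12}'>0$, expression (8) is nonnegative. This proves Eq. (6).

To pass to addition energies, we note that at $t=0$ one has $U(N)-NU(1)=\min[W(n_A,n_B)+2\delta n_B]$, the minimum being over channels $(n_A,n_B)$. Together with Eq. (6), this gives

$$\Delta_2(1)=\min(\varepsilon_s,\ \varepsilon_o+2\delta),\qquad 2\Delta_2(1)+\Delta_2(2)\ge\min(3\tilde\varepsilon_s,\ \tilde\varepsilon_s+2\tilde\varepsilon_o+2\delta).\tag{9}$$

The tunneling term has norm at most $Nt$ and zero expectation value in any one channel. It therefore lowers $U(N)$ by an amount between $0$ and $Nt$.

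We can now give a quantitative fingerprint of homonuclear QM's.

*With $c=18^{1/3}$, every QM described by Eq. (1) satisfies*

$$\big(\tfrac23c-1\big)\,2\delta+c\,\Delta_{\rm SAS}\ \ge\ (c-2)\,\Delta_2(1)-\Delta_2(2).\tag{10}$$

*In particular, for $\delta=t=0$,*

$$\frac{\Delta_2(1)}{\Delta_2(2)}\le\frac1{18^{1/3}-2}\simeq1.611,\tag{11}$$

*and this constant cannot be lowered.*

For the proof, take first $t=0$. Equation (5) gives $3\tilde\varepsilon\ge c\,\varepsilon$. The first relation in Eq. (9) gives $\varepsilon_s\ge\Delta_2(1)$ and $\varepsilon_o\ge\Delta_2(1)-2\delta$. Inserting these into the second gives Eq. (10). For $t>0$, the right side of Eq. (10) equals $cU(2)-U(3)-(2c-3)U(1)$, which tunneling raises by at most $2ct$.

For optimality, let $\lambda\to\infty$ and rescale lengths by $\lambda^{1/3}$. The kinetic energy and the vertical separations drop out, and $W/\lambda^{2/3}$ tends to the minimum of $\sum r_i^2/2+\sum1/r_{ij}$. This is $3/2^{4/3}$ for two electrons and $3^{5/3}/2$ for the equilateral triangle of three. The ratio of these values is $c$.

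It follows that $\Delta_2(1)>\Delta_2(2)$ is not by itself evidence of mismatch, since a homonuclear QM shows this ordering when the confinement is soft enough. Equation (10), however, bounds the mismatch from below using only two addition energies and $\Delta_{\rm SAS}$. It requires no knowledge of $\omega$, the dielectric constant or the geometry.

Our main result concerns heteronuclear QM's. Let $R=\sqrt{t^2+\delta^2}$, and let $x$ be the lowest eigenvalue of

$$M=\begin{pmatrix}u-2\delta&-\sqrt2\,t&0\\-\sqrt2\,t&0&-\sqrt2\,t\\0&-\sqrt2\,t&u+2\delta\end{pmatrix}.$$

*For all $\lambda$, $t$, $\delta$ and every geometry,*

$$\Delta_2(1)-\Delta_2(2)\ \ge\ 3x+3R+\delta-u.\tag{12}$$

*At $t=0$ the right side is $\min(4\delta-u,\ 2u-2\delta)$. The reversal $\Delta_2(1)>\Delta_2(2)$ therefore occurs throughout*

$$u/2<2\delta<2u.\tag{13}$$

The left side of Eq. (12) is $3U(2)-3U(1)-U(3)$, and $U(1)=1-R$. The trial state of Eq. (7) gives $U(3)\le3+\varepsilon_s+2\varepsilon_o-\delta$.

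To bound $U(2)$, split any two-electron state into its parts with $n_A=2,1,0$. Their energies are at least $2+\varepsilon_o$ plus the corresponding diagonal entries of $M$. Tunneling connects neighboring parts through operators of norm at most $\sqrt2\,t$. The energy of the state is thus at least $2+\varepsilon_o$ plus the quadratic form of $M$ evaluated on the three norms. Hence $U(2)\ge2+\varepsilon_o+x$. Combining the three estimates proves Eq. (12).

There is also a converse. With $\Lambda=\tilde\varepsilon_s+2\tilde\varepsilon_o-3\varepsilon_o$,

$$\Delta_2(1)-\Delta_2(2)\ \le\ 4\delta-\Lambda+3\Delta_{\rm SAS}\qquad(4\delta\le\Lambda).\tag{14}$$

Indeed, $\Lambda\le\tilde\varepsilon_s-\tilde\varepsilon_o$, so the last minimum in Eq. (9) is attained by its second entry. Subtracting that relation from $3\Delta_2(1)\le3\varepsilon_o+6\delta$ gives the case $t=0$. Tunneling adds at most $6t$.

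These bounds are tight enough to be useful at the parameters of Ref. [2], where $\hbar\omega=5$ meV and $\lambda=1.54$. As an example we take thin QD's at the centers of 12 nm wells separated by a 7.5 nm barrier, so that their distance is $d=1.293\,l$.

For $V_s=\lambda/r$, the pair problem has the exact solutions [12] $f=1+r$, $\varepsilon=1$ at $\lambda=1$, and $f=1+\sqrt6\,r+r^2$, $\varepsilon=2$ at $\lambda=\sqrt6$. Between these points concavity places $\varepsilon$ above the chord. It also lies below the tangent at $\lambda=1$, whose slope is $(2+\sqrt{2\pi})/(3+\sqrt{2\pi})$. Hence

$$1.372\le\varepsilon_s\le1.442,\qquad\tilde\varepsilon_s\ge1.269 .$$

For $V_o=\lambda/\sqrt{r^2+d^2}$, the averages in the state $e^{-r^2/4}$ are

$$\frac{\langle V_o\rangle}{\lambda}=\sqrt{\tfrac\pi2}\,e^{d^2/2}\,{\rm erfc}\big(d/\sqrt2\big)=0.56673,\qquad\frac{\langle V_o^2\rangle}{\lambda^2}=\tfrac12e^{d^2/2}E_1(d^2/2)=0.33590,$$

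where $E_1$ is the exponential integral. The second radial level of the relative Hamiltonian is at least 3. Temple's inequality [13] and the variational principle then give, for $\langle V\rangle<2$,

$$\langle V\rangle-\frac{\langle V^2\rangle-\langle V\rangle^2}{2-\langle V\rangle}\le\varepsilon\le\langle V\rangle .$$

Applying this to $V_o$ and $\frac32V_o$ yields $0.841\le\varepsilon_o\le0.873$ and $\tilde\varepsilon_o\ge0.796$. Thus $2.49\le u\le3.01$ meV and $\Lambda\ge1.21$ meV.

At $t=0$, the reversal is therefore absent for $2\delta<0.60$ meV and present for $1.51<2\delta<4.98$ meV. Its onset lies inside the range of 0.5 to 2 meV reported for the devices.

We can also include the value $\Delta_{\rm SAS}=0.22$ meV given by the fit in Ref. [2]. For $\delta=0$, Eq. (14) gives $\Delta_2(1)-\Delta_2(2)\le-0.55$ meV. For $2\delta=2$ meV, eliminating the outer components of $M$ shows that $x\ge-2t^2[(u-2\delta)^{-1}+(u+2\delta)^{-1}]\ge-0.055$ meV. Equation (12) then gives $\Delta_2(1)-\Delta_2(2)\ge0.82$ meV. No exchange-correlation functional or basis truncation enters this change of sign.

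To see that the window (13) is optimal, let $\lambda\to0$ with $V/\lambda$ fixed and with $t$ and $\delta$ of order $\lambda$. First-order degenerate perturbation theory, as used for highly charged ions in Ref. [14], is then exact up to $O(\lambda^2)$. For $N\le4$ it reduces to a Hubbard dimer [6], with

$$U(2)=2+\varepsilon_o+x,\qquad U(3)=3+\varepsilon_s+2\varepsilon_o-R,\qquad U(4)=4+2\varepsilon_s+4\varepsilon_o .$$

To this order $\Delta_2(3)=\Delta_2(1)$ and $\Delta_2(1)-\Delta_2(2)=3x+4R-u$. At $t=0$ the latter coincides with the bound (12), so neither constant in Eq. (13) can be improved. Once $u$ is taken to be the exact two-body quantity, correlations can widen the frozen-orbital window but never narrow it.

The same limit shows how tunneling removes the reversal. For $t>0$, the characteristic polynomial of $M$,

$$P(y)=y[(y-u)^2-4R^2]+4ut^2,$$

is positive at $y=0$ and $y=u-2R$. Both points lie below its largest root, and hence between the other two. The point $y_0=(u-4R)/3\le\max(0,u-2R)$ is thus below the middle root. The reversal condition $x>y_0$ is then equivalent to $P(y_0)<0$, that is,

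$$27\,u\,t^2<(4R-u)(u-R)(5R+u).\tag{15}$$

The right side has its maximum, $2.43u^3$, at $R=0.7u$. To first order in $\lambda$, no mismatch can produce the reversal once $\Delta_{\rm SAS}\ge3u/5$.

Finally, we determine the dissociation channels. At $t=0$ the channel energies are linear in $2\delta$, with slopes differing by at least one. If a channel remains lowest when $2\delta$ is changed by up to $\pm\Gamma$, all others lie at least $\Gamma$ above it. Let $Q$ project onto the others, and let $Nt<\Gamma$. The ground state $\Phi$ obeys $Q(H-U)Q\Phi=-QH(1-Q)\Phi$, and $Q(H-U)Q\ge(\Gamma-Nt)Q$. The probability of any other charge partition is therefore at most $[Nt/(\Gamma-Nt)]^2$, for all $N$ and $\lambda$. It is thus enough to find the channels at $t=0$, which we do to first order in $\lambda$.

For $N=4+k$ with $0\le k\le8$, both $s$ shells are full, and $k=k_A+k_B$ electrons occupy the orbitals of angular momentum $\pm1$. By symmetry the core shifts all eight states equally. Treat the two orbitals as a pseudospin $\frac12$. Angular momentum conservation restricts the pair interaction to

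$$J+K(\ell_i^+\ell_j^-+\ell_i^-\ell_j^+),$$

with direct and exchange integrals $J_{s,o}$ and $K_{s,o}$. Put $j=J_s-J_o$, $\kappa=K_s-K_o$, and

$$\alpha=j-\kappa,\qquad\beta=j+\kappa .$$

Positivity in Fourier space gives $K_o>0$ and $\kappa>0$. Moreover, $\alpha$ is the average of $V_s-V_o$ in the antisymmetric orbital pair state. Hence $0<\alpha<\beta$.

For any group of $n$ electrons with total pseudospin $\mathbf L$, the exchange operators add up to

$$L^2-L_z^2-n/2\ \ge\ -\lfloor n/2\rfloor,$$

with equality exactly when $L=0$ or $\frac12$. The exchange energy is $K_o$ times this operator for all $k$ electrons, plus $\kappa$ times the same operator for each QD. The three terms can be minimized together. The Pauli principle allows the minimal pseudospin in each QD, and the two can be coupled to the minimal total. Up to a constant and a term linear in $k$, the energy is therefore

$$J_o\binom k2-K_o\Big\lfloor\frac k2\Big\rfloor+\varphi(k_A)+\varphi(k_B)+2\delta k_B,\qquad\varphi(n)=j\binom n2-\kappa\Big\lfloor\frac n2\Big\rfloor.\tag{16}$$

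The increments of $\varphi$ form the increasing sequence $0,\ \alpha,\ \alpha+\beta,\ 2\alpha+\beta$. Assign these four numbers to $A$, and the same numbers plus $2\delta$ to $B$. Sort all eight as $\xi_1\le\dots\le\xi_8$. Equation (16) is minimized by filling the $k$ lowest, so that

$$\Delta_2(4+k)=J_o+(-1)^kK_o+\xi_{k+1}-\xi_k+O(\lambda^2),\qquad1\le k\le7.\tag{17}$$

The resulting channels $n_A+n_B$ are the following.

| Range of $2\delta$ | $N=6$ | $7$ | $8$ | $9$ | $10$ |
|---|---|---|---|---|---|
| $0$ to $\alpha$ | 3+3 | 4+3 | 4+4 | 5+4 | 5+5 |
| $\alpha$ to $\beta$ | 4+2 | 4+3 | 4+4 | 5+4 | 6+4 |
| $\beta$ to $\alpha+\beta$ | 4+2 | 4+3 | 5+3 | 5+4 | 6+4 |
| $\alpha+\beta$ to $2\alpha+\beta$ | 4+2 | 5+2 | 5+3 | 6+3 | 6+4 |
| above $2\alpha+\beta$ | 4+2 | 5+2 | 6+2 | 6+3 | 6+4 |

In this regime the QM's with $N=3$, 4, 5, 11 and 12 always give 2+1, 2+2, 3+2, 6+5 and 6+6. The $N=2$ QM switches from 1+1 to 2+0 at $2\delta=u$.

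We draw four conclusions.

i) The channels found numerically in Ref. [2] for $N=4$, 6, 8, 10 and 12 occur together precisely when $\alpha<2\delta<\beta$. This window is nonempty for every geometry, and the $N=6$ and $N=10$ QM's switch at the same mismatch.

ii) A four-electron fragment has zero pseudospin and is therefore a spin triplet. The neighboring QD never overturns Hund's first rule at this order.

iii) For thin QD's,

$$\left.\begin{matrix}\alpha\\ \beta\end{matrix}\right\}=\lambda\int_0^\infty dq\,\big(1-e^{-qd}\big)\,e^{-q^2/2}\Big[\Big(1-\frac{q^2}4\Big)^2\mp\frac{q^4}{16}\Big].$$

Our example gives $\alpha\simeq1.3$ meV and $\beta\simeq4.6$ meV, which bracket the 2 meV used in Ref. [2]. These two values are only indicative, since $\lambda=1.54$ is not small.

iv) Equations (6) and (10)–(14) hold at every interaction strength. The accompanying rise of $\Delta_2(3)$, Eq. (15), and the channels for $N>2$ are established here only to first order in $\lambda$. All results refer to Eq. (1), which omits higher subbands, Coulomb-assisted tunneling, screening by the contacts, and any dependence of $\omega$ on $N$.
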